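\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[top=20mm, bottom=20mm, left=23mm, right=23mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\title{\vspace{-0.7cm}
Tight bounds for induced paths in $K_{s,s}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A classical theorem of Galvin, Rival and Sands says that a $K_{s,s}$-free graph with a very long path also has a long induced path. If the path has $n$ vertices, the best known lower and upper bounds on the guaranteed length of the induced path are of order $\log\log n/\log\log\log n$ and $\log\log n\cdot\log\log\log n$. We improve both and show that, for every $s\geq 2$ and all large $n$, the answer is
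\[\frac{\log\log n}{s}\cdot 2^{\sqrt{2\log\log\log\log n}}\]
up to an absolute constant factor. We obtain the same answer for $s$-degenerate graphs, which settles a problem of Ne\v{s}et\v{r}il and Ossona de Mendez.
\end{abstract}

\section{Introduction}

In a paper from 1982, Galvin, Rival and Sands \cite{GRS} proved that large complete bipartite subgraphs are the only obstacle to turning a long path into a long induced path. Call a graph \emph{$K_{s,s}$-free} if it has no subgraph, induced or not, isomorphic to $K_{s,s}$. Let $f_s(n)$ be the largest $k$ such that every $K_{s,s}$-free graph with an $n$-vertex path has an induced path on $k$ vertices. Their theorem states that $f_s(n)\to\infty$ for every fixed $s$, and they asked how fast this function grows.

Their argument gives $f_s(n)=\Omega((\log\log\log n)^{1/3})$, and the qualitative statement was later found again by Atminas, Lozin and Razgon \cite{ALR}. Duron, Esperet and Raymond \cite{DER} raised the bound to $(\log\log n)^{1/5-o(1)}$, and Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} to $\Omega(\log\log n/\log\log\log n)$. In the other direction, Defrain and Raymond \cite{DR} showed that $f_s(n)=O((\log\log n)^2)$ for $s\geq 3$, which Cou\"etoux, Defrain and Raymond \cite{CDR} improved to $O(\log\log n\cdot\log\log\log n)$. In view of the last bound and that of \cite{HMST}, one might expect the answer to be $\log\log n$. We show that it is larger. All logarithms in this paper are in base $2$, and we write
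\[\psi(n)=\log\log n\cdot 2^{\sqrt{2\log\log\log\log n}}.\]

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for every $s\geq 2$ and $n\geq n_0(s)$. Every $K_{s,s}$-free graph with an $n$-vertex path has an induced path on at least $c\,\psi(n)/s$ vertices.
\end{theorem}

\noindent
This is best possible up to the value of $c$. A graph is \emph{$d$-degenerate} if each of its subgraphs has minimum degree at most $d$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c'$ such that the following holds for every $s\geq 2$ and $n\geq n_0(s)$. There is a $K_{s,s}$-free, $\max\{2,s-1\}$-degenerate graph on $n$ vertices which has a Hamilton path, and whose induced paths have at most $c'\psi(n)/s$ vertices.
\end{theorem}

\noindent
Thus $f_s(n)=\Theta(\psi(n)/s)$ for $n\geq n_0(s)$. This includes the case $s=2$, which was asked about explicitly in \cite{GRS} and is not covered by the bounds stated in \cite{DR,CDR}. Note that $\psi(n)=\log\log n\cdot(\log\log\log n)^{o(1)}$.

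The same question has been studied in many classes of sparse graphs, see \cite{ELM,HR} and the overview in \cite{DER}. For $d$-degenerate graphs, Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NOdM} proved the lower bound $\log\log n/\log(d+1)$ and asked for the optimal function (Problem 6.1 in \cite{NOdM}). As $d$-degenerate graphs are $K_{d+1,d+1}$-free, our theorems show that it is $\Theta(\psi(n)/d)$ for every $d\geq 2$ and $n\geq n_0(d)$. We do not address the opposite regime, in which the forbidden induced path is fixed and the clique number grows. For this, see the recent work of Chudnovsky, Codsi, Krnc and Milani\v{c} \cite{CCKM}.

Let us comment on the proofs and their origins. Both come down to a problem about words in which each letter occurs a limited number of times, and this is where the function $\psi$ comes from. For the lower bound, we first find a very symmetric tree-like induced subgraph, in the spirit of the tree-cleaning arguments used for instance in \cite{SSS}. One branch of this subgraph already gives an induced path of length $\Omega(\log\log n)$, by the search tree argument of \cite{NOdM}. We gain the extra factor by letting the path turn around and change branches many times. Our construction follows the framework of \cite{DR,CDR}. The recursively defined tree, its zones, the barriers encoded by a word with nested repetitions, and the replacement of nodes by triangles all come from these papers. The new ingredients are the word, the use of many layers in each step of the recursion, and the analysis.

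\section{Long induced paths}

We prove Theorem~\ref{thm:lower} by combining three lemmas. Throughout this section, $s\geq 2$ is fixed. For sets of integers, $X<Y$ means that every element of $X$ is smaller than every element of $Y$.

A \emph{pattern} is a graph $H$ on a vertex set $[h]$ in which consecutive integers are adjacent, together with a partition of $[h]$ into nonempty intervals $B_1<\dots<B_L$, each of which induces a path. These intervals are the \emph{blocks}, and we write $\beta(v)=i$ if $v\in B_i$. The \emph{unfolding} $H^*$ of $H$ has as vertices the pairs $(v,\sigma)$ with $v\in[h]$ and $\sigma\in[s]^{\beta(v)-1}$. Two vertices $(u,\sigma)$ and $(v,\sigma')$ are adjacent if $uv\in E(H)$ and one of $\sigma,\sigma'$ is a prefix of the other. For $\sigma\in[s]^{L-1}$, let $v^\sigma$ be the pair formed by $v$ and the first $\beta(v)-1$ coordinates of $\sigma$. We use three simple facts.
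\begin{itemize}
\item[(U1)] For each $\sigma$, the map $v\mapsto v^\sigma$ embeds $H$ as an induced subgraph of $H^*$. If $u^\sigma$ and $v^{\sigma'}$ are equal or adjacent, then so are $u$ and $v$.
\item[(U2)] If $\sigma$ and $\sigma'$ differ in coordinate $i$ and $\beta(u),\beta(v)>i$, then $u^\sigma$ and $v^{\sigma'}$ are distinct and nonadjacent.
\item[(U3)] If $H^*$ is $K_{s,s}$-free, then every vertex of $H$ has at most $s$ smaller neighbours.
\end{itemize}
To see (U3), note that a vertex $v$ has at most one smaller neighbour in its own block. If it had $s$ neighbours in earlier blocks, then varying coordinate $\beta(v)-1$ would give $s$ copies of $v$ with $s$ common neighbours.

\begin{lemma}\label{lemma:unfolding}
Let $k,L$ be positive integers such that $z=kL$ is sufficiently large. Let $G$ be a $K_{s,s}$-free graph which has a path on $2^{5z^3}$ vertices, but no induced path on $k$ vertices. Then $G$ contains an induced copy of $H^*$ for some pattern $H$ with $L$ blocks.
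\end{lemma}
\begin{proof}
Let $M=2^{5kz^2}$, so that $M^L=2^{5z^3}$. We prove the following statement by induction on $j\in[L]$. The lemma is the case $j=L$.

\smallskip
\emph{Let $G'$ be a connected induced subgraph of $G$ with a path on $M^j$ vertices, let $v\in V(G')$, and let $V(G')$ be coloured from a palette of $2^{k(L-j)}$ colours. Then, for some pattern $H$ with $j$ blocks, there is an induced copy of $H^*$ in $G'$ in which $v$ represents $(1,\emptyset)$ and the colour of $(u,\sigma)$ depends only on $u$.}
\smallskip

For $j=1$, take the single vertex $v$. For $j\geq 2$, split the path into $M$ subpaths $I_1,\dots,I_M$ on $M^{j-1}$ vertices and pick a vertex $v_i$ in each $I_i$. In a breadth-first search tree of $G'$ rooted at $v$, take the union of the paths from $v$ to $v_1,\dots,v_M$. These paths are induced, so we get a tree of depth less than $k$ with at least $M$ vertices. Hence some vertex $x$ has at least $2^{4z^2}$ children in this tree. After relabelling, there are distinct children $x_i$ of $x$, for $i\leq 2^{4z^2}$, such that $v_i$ lies in the subtree of $x_i$.

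Let $Q$ be the tree path from $v$ to $x$, and let $G_i$ be the connected graph induced by $I_i$ and the tree path from $x_i$ to $v_i$. Each vertex lies in at most two of the graphs $G_i$. At most $k$ of them meet $Q$, and we discard these. Refine the colouring by recording the neighbourhood of each vertex in $Q$, which multiplies the size of the palette by at most $2^k$. Applying the induction hypothesis to $G_i$ and $x_i$ gives an induced copy $U_i$ of the unfolding of a coloured pattern with $j-1$ blocks. This pattern has fewer than $z$ vertices, so there are at most $2^{2z^2}$ possibilities for it. Hence at least $2^{z^2}$ of the $U_i$ come from the same coloured pattern $H'$.

Each $U_i$ has at most $w=zs^z$ vertices, and so meets at most $w$ of the others. Since $(w+1)w^{2s}\leq 2^{z^2}$, we can choose $p=w^{2s}$ of them which are pairwise disjoint. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, their union spans $O((pw)^{2-1/s})=O(p^2w^{-1/s})=o(p^2)$ edges. By Tur\'an's theorem, some $s$ of them have no edges between them. Together with $Q$, these $s$ copies induce the unfolding of a pattern whose first block is $Q$ and whose other blocks are those of $H'$. Indeed, $x$ is adjacent to each $x_i$, and the edges to $Q$ are determined by the refined colours.
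\end{proof}

Let $H$ be a pattern on $[h]$. For $y\in[h]$, let $P_y$ be the path that starts at $h$ and repeatedly moves to the smallest neighbour which is at least $y$, until it reaches $y$. This path is decreasing and induced, and if $u\in P_y$, then $P_u$ is an initial segment of $P_y$. So these paths form a spanning tree $T$ of $H$ rooted at $h$, and the words \emph{depth}, \emph{child} and \emph{subtree} refer to this tree. If $x<x'$ are children of the same vertex and $y$ is in the subtree of $x'$, then $x<y$ by the definition of $P_y$. Therefore
\begin{equation}\label{eqn:order}
\text{the subtree of }x\ <\ \text{the subtree of }x'.
\end{equation}
In particular, if $y<y'$ have the same depth, then $P_y\setminus P_{y'}<P_{y'}$.

The next lemma finds a comb in $T$, with spine $P$ and teeth $Q_a$, in which the edges ending in each tooth are under control.

\begin{lemma}\label{lemma:comb}
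Let $\ell$ be sufficiently large, and let $R,k,N$ be positive integers such that $C=2^R$ satisfies $s\leq C\leq\sqrt{\log\ell}$, and
\[k\leq\frac{\ell C}{100sR},\qquad N\leq\frac{\ell}{(\log\ell)^2}.\]
Let $H$ be a pattern with at least $2^{\ell/4}$ vertices and no induced path on $k$ vertices, in which every vertex has at most $s$ smaller neighbours. Then there are integers $0=t_1<\dots<t_{2N}$ and downward paths $Q_1<\dots<Q_N<P$ of $T$, with $P$ starting at the root, such that the following holds for all $a\in[N]$. Here $D_a$ is the set of depths of the vertices of $P$ that have a neighbour in $Q_a$.
\begin{itemize}
\item[(i)] The path $Q_a$ starts at a depth in $(t_a,t_{a+1}]$ and ends at depth at least $t_{2N}$.
\item[(ii)] We have $1\leq|D_a|\leq C$ and $\min D_a\geq t_a$. No vertex of $Q_a$ of depth at least $t_{a+1}$ has a neighbour in $P$.
\item[(iii)] If $b>a$, then every vertex of $Q_b$ with a neighbour in $Q_a$ has its depth in $D_a$.
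\item[(iv)] If $a+2\leq j\leq 2N$, then the vertices of $Q_a$ of depths $t_j-1$ and $t_j$ lie in different blocks.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a vertex $y$ and write $P_y=p_0p_1\dots p_d$, where $d<k$. Call a depth $j<d$ \emph{heavy} for $y$ if there are more than $C$ edges between $P_y$ and the subtrees of the children of $p_j$ that are smaller than $p_{j+1}$. These subtrees, over all $j$, are disjoint and precede $P_y$ by \eqref{eqn:order}. As $P_y$ sends at most $sk$ edges to smaller vertices, at most $\lambda=sk/C$ depths are heavy. Next, call an edge \emph{crossing} if its ends lie in different blocks. The \emph{checkpoints} of $y$ are $0$, $d$, and the depths at which the $C$-th, $2C$-th, $3C$-th, \dots\ crossing edges of $P_y$ end.

The \emph{signature} of $y$ records $d$, the checkpoints, the heavy depths, and, for each heavy $j$, the rank of $p_{j+1}$ among the at most $s$ children of $p_j$. Since $\lambda\leq\ell/(100R)$, the number of signatures is at most
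\[k\,(ek/\lambda)^{2\lambda}s^{\lambda}\leq k\,(eC)^{2\lambda}\leq 2^{\ell/8}.\]
So there is a set $Y$ of at least $2^{\ell/8}$ vertices with the same signature. If $y<y'$ are in $Y$, then the depth of the last common vertex of $P_y$ and $P_{y'}$ is not heavy, because the two paths continue to different children. Hence
\begin{equation}\label{eqn:light}
\text{there are at most $C$ edges between $P_y\setminus P_{y'}$ and $P_{y'}$.}
\end{equation}
Put $g=sk+1$. Each vertex has at most one child in its own block. So the part of $P_y$ between two consecutive checkpoints is determined by its first vertex together with the depths and ranks of at most $C$ crossing edges. Given the first vertex, this leaves at most $g^C$ possibilities.

We now construct sets $Y=Y_1\supseteq\dots\supseteq Y_{2N+1}$ and checkpoints $0=t_1<\dots<t_{2N+1}$ such that the paths $P_y$ with $y\in Y_a$ agree up to depth $t_a$. The procedure is modelled on the Erd\H{o}s--Rado proof of Ramsey's theorem \cite{ER}. Suppose that $Y_a$ and $t_a$ are given and $|Y_a|\geq 2g$.

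For each checkpoint $t$, list in increasing order the vertices of depth $t$ on the paths $P_y$ with $y\in Y_a$. If $y$ is not among the $g$ smallest elements of $Y_a$, there is a first checkpoint $t>t_a$ at which the vertex of $P_y$ is not among the first $g$ of its list. At the previous checkpoint it was among the first $g$, so for each $t$ there are at most $g^{C+1}$ possibilities for this vertex. Thus there are a checkpoint $t_{a+1}>t_a$ and a vertex $u$ of depth $t_{a+1}$, not among the first $g$ of its list, which lies on $P_y$ for at least $(|Y_a|-g)/(kg^{C+1})$ elements $y\in Y_a$.

Choose $x_1,\dots,x_g\in Y_a$ whose paths pass through the first $g$ vertices of this list. The \emph{tail} of $x_i$ is the part of $P_{x_i}$ of depth at least $t_{a+1}$. The tails are disjoint, and by \eqref{eqn:order} they precede every path $P_y$ through $u$. Such a path sends fewer than $g$ edges to smaller vertices, so it has no neighbour in one of the tails. Let $y_a$ be the $x_i$ whose tail has this property for the largest number of $y$, and keep only these $y$. The path $Q_a=P_{y_a}\setminus P_y$ is the same for all of them. By \eqref{eqn:light}, the depths of the vertices of $P_y$ with a neighbour in $Q_a$ form a set of size at most $C$. There are at most $g^C$ such sets, and we let $Y_{a+1}$ consist of those $y$ giving the most popular one. Altogether,
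\[|Y_{a+1}|\geq\frac{|Y_a|-g}{kg^{2C+2}}\geq\frac{|Y_a|}{g^{2C+3}}.\]
Since $g^{2N(2C+3)}=2^{o(\ell)}$, we can perform all $2N$ steps.

Let $P=P_y$ for some $y\in Y_{2N+1}$. For $b>a$, both $y$ and $y_b$ lie in $Y_{a+1}$, which gives $Q_a<Q_b<P$ and (iii). Property (i) is immediate. The last common vertex of $P$ and $P_{y_a}$ has a neighbour in $Q_a$, and no earlier vertex does, because $P_{y_a}$ is induced. Together with the choice of $y_a$, this gives (ii). Finally, (iv) holds because $t_2,\dots,t_{2N}$ are checkpoints other than the first and the last.
\end{proof}

We would like to walk along the spine and make a long detour into many of the teeth. The teeth we use have to attach to disjoint parts of the walk, and must not send edges to each other. The following lemma selects them, and it is the source of the factor $2^{\sqrt{2\log\log\log\log n}}$.

\begin{lemma}\label{lemma:sets}
Let $R\geq 2$ and $\nu$ be integers, and let $C=2^R$ and $N=2^\nu$. Suppose that $C^2\leq\nu<2^C$ and $C/R\leq 2^{\sqrt{2\log\nu}-7}$. For $a\in[N]$, let $S_a\subseteq[a,\infty)$ be a nonempty set of at most $C$ real numbers, and suppose that no number lies in more than $C$ of these sets. Then there are a set $A\subseteq[N]$, an interval $F$ and an integer $2\leq\Delta\leq N$ such that
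\begin{itemize}
\item[(i)] the sets $S_a\cap F$ with $a\in A$ are nonempty and have pairwise disjoint convex hulls,
\item[(ii)] $S_a\cap[b,b+\Delta]=\emptyset$ for all $a<b$ in $A$, and
\item[(iii)] $|A|\Delta\geq 2^CN$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that no such $A,F,\Delta$ exist. For $0\leq u<\nu$, say that $x\in S_a$ has \emph{scale} $u$ if $2^{-u-1}N<x-a\leq 2^{-u}N$. There are at most $(\nu+1)^C\leq 2^{C^2}$ possibilities for the numbers of elements of each scale in $S_a$. So there are a set $X_0\subseteq[N]$ of size at least $2^{-C^2}N$ and integers $n_0,\dots,n_{\nu-1}$ such that $S_a$ has exactly $n_u$ elements of scale $u$, for all $a\in X_0$ and all $u$. Clearly $\sum_un_u\leq C$.

For $0\leq i\leq R$, let $\rho_i$ be the least integer $\rho\geq C^2$ for which there are an interval $F$ and a set $X\subseteq X_0$ with
\begin{equation}\label{eqn:rho}
|X|\geq 2^{-\rho}N\qquad\text{and}\qquad 1\leq|S_a\cap F|\leq 2^i\ \text{ for all }a\in X.
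\end{equation}
Put $\rho_{-1}=\nu$. Then $C^2=\rho_R\leq\dots\leq\rho_0\leq\rho_{-1}=\nu$.

\begin{claim}\label{claim:one}
Let $0\leq i\leq R$, and let $v\geq 0$ be an integer with $v+2\rho_i\leq\rho_{i-1}$. Then $n_u>0$ for some $u\in[v,v+2\rho_i)$.
\end{claim}
\begin{proof}
Suppose not, and put $\delta=2^{-v-2\rho_i}N\geq 1$ and $\Delta=2^{-v-1}N$. Then there are no $a\in X_0$ and $x\in S_a$ with $\delta<x-a\leq 2\Delta$. Take $F$ and $X$ satisfying \eqref{eqn:rho} with $\rho=\rho_i$, and let $J_a$ be the convex hull of $S_a\cap F$.

We first show that a point $x$ lies in at most $2C\delta$ of the intervals $J_a$ with $a\in X$. At most $C$ indices have $x\in S_a$. If $x\in J_a\setminus S_a$, then $i\geq 1$, and one of $F\cap(-\infty,x)$ and $F\cap(x,\infty)$ contains between $1$ and $2^{i-1}$ elements of $S_a$. As $\rho_{i-1}>C^2$, the minimality of $\rho_{i-1}$ shows that each of these two intervals serves fewer than $2^{1-\rho_{i-1}}N\leq 2\delta$ indices. The total is at most $C+4\delta\leq 2C\delta$.

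Partition the real line into half-open \emph{windows} of length $\Delta$. A window is \emph{forbidden} for $a\in X$ if it meets $[x-\Delta,x]$ for some $x\in S_a$ with $x-a>2\Delta$. At most $2C$ windows are forbidden for $a$, and none of them contains $a$. Select each window independently with probability $1/(4C)$. Keep $a\in X$ if its own window is selected and none of its forbidden windows is. This happens with probability at least $1/(8C)$, so for some outcome the set $X'$ of kept indices has size at least $|X|/(8C)$.

Join $a,b\in X'$ if $J_a\cap J_b\neq\emptyset$ or $|a-b|\leq\delta$. Of two intersecting intervals, one contains the left end of the other, so this graph has at most $(2C\delta-1+\delta)|X'|$ edges. By Tur\'an's theorem, it has an independent set $A$ of size at least $|X'|/(5C\delta)$. This set satisfies (i). If $a<b$ are in $A$ and $x\in S_a\cap[b,b+\Delta]$, then $x-a>\delta$, and so $x-a>2\Delta$. But then the window of $b$ is forbidden for $a$, which is impossible. So (ii) holds. Finally,
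\[|A|\Delta\geq\frac{2^{-\rho_i}N}{40C^2}\cdot\frac{\Delta}{\delta}=\frac{2^{\rho_i}N}{80C^2}\geq 2^CN,\]
contrary to our assumption.
\end{proof}

\begin{claim}\label{claim:many}
Let $0\leq i\leq R$, and let $v\geq 0$ be an integer with $v+4\rho_i\leq\rho_{i-1}$. Then the sum of $n_u$ over $u\in[v,v+4\rho_i)$ exceeds $2^{i-1}$.
\end{claim}
\begin{proof}
By Claim~\ref{claim:one}, we have $n_u>0$ for some $u\in[v+1,v+2\rho_i]$. This settles the case $i=0$. Let $i\geq 1$ and suppose that $n_{u-1}+n_u+n_{u+1}\leq 2^{i-1}$. Put $\eta=2^{-u-2}N$, and choose an interval $(a_0,a_0+\eta]$ containing at least $2^{-u-2}|X_0|$ elements of $X_0$. For each such element $a$, the interval $F=(a_0+2\eta,a_0+5\eta]$ contains all elements of $S_a$ of scale $u$, and contains only elements of scales $u-1$, $u$ and $u+1$. Hence $\rho_{i-1}\leq C^2+u+2<v+4\rho_i$, a contradiction.
\end{proof}

The ranges $[\rho_i,\rho_{i-1})$ are disjoint, and the $i$-th contains at least $\rho_{i-1}/(4\rho_i)-5/4$ disjoint intervals of $4\rho_i$ scales. Claim~\ref{claim:many} therefore gives
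\[C\geq\sum_{i=0}^R2^{i-1}\Big(\frac{\rho_{i-1}}{4\rho_i}-\frac54\Big),\qquad\text{and so}\qquad\sum_{i=0}^R2^i\,\frac{\rho_{i-1}}{\rho_i}\leq 18C.\]
The product of the $R+1$ terms of the last sum is $2^{R(R+1)/2}\nu/C^2$. Using the AM--GM inequality twice, we get
\[18C\geq(R+1)\,2^{R/2}\Big(\frac{\nu}{C^2}\Big)^{1/(R+1)}\geq\frac R6\cdot 2^{\frac{R+1}{2}+\frac{\log\nu}{R+1}}\geq\frac R6\cdot 2^{\sqrt{2\log\nu}}.\]
This contradicts the upper bound on $C/R$.
\end{proof}

It remains to put the three lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\log\log n$, and let $N=2^\nu$ be the largest power of two not exceeding $\ell/(\log\ell)^2$. Let $R$ be the largest integer with $2^R/R\leq 2^{\sqrt{2\log\nu}-7}$, and put $C=2^R$ and $k=\lfloor\ell C/(100sR)\rfloor$. We have $C/R\geq 2^{\sqrt{2\log\nu}-8}$ and $\sqrt{2\log\nu}=\sqrt{2\log\log\ell}-o(1)$, so $k\geq c\,\psi(n)/s$ for an absolute constant $c>0$. Also $(\log\log\ell)^2\leq C\leq(\log\ell)^{1/3}$ for large $n$. Hence the numerical conditions of Lemmas~\ref{lemma:comb} and~\ref{lemma:sets} hold, and $2^CN\geq k$.

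Suppose that a $K_{s,s}$-free graph $G$ has an $n$-vertex path but no induced path on $k$ vertices. By Lemma~\ref{lemma:unfolding}, it contains an induced copy of $H^*$ for a pattern $H$ with $L=\lceil 2^{\ell/4}\rceil$ blocks. By (U1) and (U3), we can apply Lemma~\ref{lemma:comb} to $H$. Fix an increasing bijection $\tau:\mathbb{R}\to\mathbb{R}$ with $\tau(t_a)=a$ for all $a\in[2N]$, and let $S_a=\tau(D_a)$. Every vertex of $P$ has at most $s\leq C$ smaller neighbours, so no number lies in more than $C$ of these sets. Let $A,F,\Delta$ be given by Lemma~\ref{lemma:sets}.

Write $A=\{a_1,\dots,a_q\}$ in the order in which the convex hulls of the sets $S_a\cap F$ appear, and note that $q\geq 2^C\geq 3$. Let $Q'_j$ be the part of $Q_{a_j}$ of depth at most $t_{a_j+\Delta}$, and let $z_j$ be its deepest vertex. By Lemma~\ref{lemma:comb}(iii) and Lemma~\ref{lemma:sets}(ii), there are no edges between different paths $Q'_j$. By Lemma~\ref{lemma:comb}(ii), all neighbours of $P$ in $Q_{a_j}$ lie in $Q'_j$, but none is among the $\Delta$ deepest vertices of $Q'_j$. By Lemma~\ref{lemma:comb}(iv), all vertices of $Q'_j\cup P$ other than $z_j$ lie in blocks after block $i_j=\beta(z_j)$. Since $Q_1<\dots<Q_N$, it also follows that $i_1,\dots,i_q$ are distinct.

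For $1\leq j<q$, let $P'_j$ be the subpath of $P$ whose depths are mapped by $\tau$ into the interval from $\max(S_{a_j}\cap F)$ to $\min(S_{a_{j+1}}\cap F)$. It has neighbours in $Q'_j$ and $Q'_{j+1}$, and in no other path $Q'_i$. Let $W_j$ be a shortest path from $z_j$ to $z_{j+1}$ in the subgraph of $H$ induced by $Q'_j\cup P'_j\cup Q'_{j+1}$. Then $W_j$ is induced and has at least $2\Delta$ vertices.

Let $\sigma_j\in[s]^{L-1}$ have entry $2$ in coordinates $i_1,\dots,i_j$ and entry $1$ elsewhere. Since $\sigma_j$ and $\sigma_{j+1}$ differ only in coordinate $\beta(z_{j+1})$, we have $z_{j+1}^{\sigma_j}=z_{j+1}^{\sigma_{j+1}}$. So the induced paths $W_1^{\sigma_1},\dots,W_{q-1}^{\sigma_{q-1}}$ can be concatenated in $H^*$. We check that the result is an induced path.

Let $j<j'$, and suppose that $u\in W_j$ and $v\in W_{j'}$ are such that $u^{\sigma_j}$ and $v^{\sigma_{j'}}$ are equal or adjacent. By (U1), $u$ and $v$ are equal or adjacent in $H$. So either both lie in $P$, or $j'=j+1$ and both lie in $Q'_{j+1}\cup P$. As $\sigma_j$ and $\sigma_{j'}$ differ in coordinate $i_{j+1}$, (U2) forces $j'=j+1$ and $z_{j+1}\in\{u,v\}$. Then $u^{\sigma_j}$ and $v^{\sigma_{j'}}$ lie together on one of the two induced paths $W_j^{\sigma_j}$ and $W_{j+1}^{\sigma_{j+1}}$, as required.

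Thus $G$ has an induced path on at least $(q-1)(2\Delta-1)\geq q\Delta\geq 2^CN\geq k$ vertices, a contradiction.
\end{proof}

\section{Graphs without long induced paths}

In this section we prove Theorem~\ref{thm:upper}, and all implied constants are absolute. We first construct a word, then turn it into a tree, and finally turn the tree into a graph.

We think of a word $w=w_1\dots w_m$ as written on the edges of the path $0,1,\dots,m$, with $w_j$ between $j-1$ and $j$. The vertices of this path are called \emph{levels}. For a set $A$ of letters, an \emph{$A$-gap} is a component that remains after deleting the edges carrying letters of $A$. A gap \emph{contains} the letters on its edges, and it is \emph{bounded} by the letters on the deleted edges at its ends.

\begin{lemma}\label{lemma:word}
Let $N\geq 4$ be a power of two and let $r\geq\sqrt{2\log\log N}$ be an integer. There is a word $w$ over $[N]$ in which every letter occurs between $1$ and $5r2^r$ times, and the first occurrences come in increasing order. Moreover, one can define a set $I(a,b)\supseteq\{a,b\}$ for all letters $a<b$, and a letter $\pi(a,b,c)\in\{a,b\}$ for all letters $a<b<c$, so that the following holds.
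\begin{itemize}
\item[(W1)] Every $\{a,b\}$-gap containing $c$ is bounded on both sides by $\pi(a,b,c)$.
\item[(W2)] The $\{a\}$-gap containing the first occurrence of $b$ contains only letters of $I(a,b)$. So does every $\{a,c\}$-gap bounded by $a$ and $c$, for every $c\in I(a,b)$ with $c>a$.
\item[(W3)] If $a_1<\dots<a_p$ satisfy $\pi(a_i,a_{i+1},a_j)=a_{i+1}$ whenever $j>i+1$, then $\sum_{i<p}|I(a_i,a_{i+1})|=O(N)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K_j=2^{2^{j(j-1)/2}}$, so that $K_j^{2^{j+1}}=K_{j+1}^2$. We first work with an alphabet of size $N'=\prod_{j=1}^rK_{j+1}^2\geq N$. Split $[N']$ into nested intervals, called \emph{parts}, in $r$ rounds. Round $j$ has $2^{j+1}$ steps, and in each step every current part is split into $K_j$ equal intervals, its \emph{children}. At the end all parts are singletons. We call a part \emph{major} if it is $[N']$ or is present at the end of a round. The \emph{pieces} of a part are the maximal major parts properly contained in it. Let $I(a,b)$ be the smallest part containing $a$ and $b$. Let $\pi(a,b,c)=a$ if some major part contains $a$ and $b$ but not $c$, and let $\pi(a,b,c)=b$ otherwise.

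Define words recursively, starting from $U(\{a\})=W(\{a\})=a$. For a part $J$ with children $J_1<\dots<J_K$ and pieces $I_1<\dots<I_p$, put $V(J)=U(I_1)\cdots U(I_p)$ and $\overline V(J)=U(I_p)\cdots U(I_1)$. Then set
\begin{align*}
W(J)&=W(J_1)\cdots W(J_K)\,\overline V(J),\qquad U(J)=V(J)\,\overline V(J)&&\text{if $J$ is major,}\\
W(J)&=W(J_1)\cdots W(J_K)\,\overline V(J)\,V(J)&&\text{otherwise.}
\end{align*}
Let $w=W([N'])$. The first occurrences come in increasing order. If $I$ is present at the end of round $j$, then each of its letters occurs $2^{r-j}$ times in $U(I)$. So each letter occurs in $w$ at most $1+\sum_{j=1}^r2^{j+1}\cdot 2\cdot 2^{r-j}\leq 5r2^r$ times.

For a major part $I$, we define \emph{$I$-words} as follows. The only $\{a\}$-word is $a$. If $I$ has pieces $I_1<\dots<I_p$, then an $I$-word is a concatenation of an $I_{x_1}$-word, an $I_{x_2}$-word, and so on. Here the sequence $x_1,x_2,\dots$ must start and end with $1$, take every value in $[p]$, and change by at most $1$ in each step. Both $U(I)$ and $W(I)$ are $I$-words. For $W(I)$ this follows by induction: if $J\subsetneq I$ is a non-major part with pieces $I_x,\dots,I_y$, then $W(J)$ corresponds to such a walk from $x$ to $y$. It follows that, for every major $I$, all occurrences in $w$ of the letters of $I$ lie in disjoint $I$-words. Another immediate induction gives the following property.
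\begin{equation}\label{eqn:enclose}
\text{If $a<b$ lie in $I$, then every $b$ in an $I$-word has an $a$ on each side of it in this $I$-word.}
\end{equation}

To prove (W1), fix an occurrence of $c$. By \eqref{eqn:enclose} applied to $w$, its $\{a,b\}$-gap is bounded on both sides. Suppose that a major part $I$ contains $a$ and $b$ but not $c$. Then our occurrence lies outside the $I$-words, and by \eqref{eqn:enclose} the nearest letter from $\{a,b\}$ on each side is $a$. Otherwise, the smallest major part $I$ containing $a$ and $b$ also contains $c$. Then $a,b,c$ lie in pieces $I_x,I_y,I_z$ of $I$ with $x<y\leq z$. If $y=z$, then \eqref{eqn:enclose} applied to $I_y$ shows that the nearest letter from $\{a,b\}$ on each side is $b$. If $y<z$, then moving in either direction we pass through an $I_y$-word before reaching an $I_x$-word, and the conclusion is the same.

For (W2), let $J=I(a,b)$. The first occurrences of $a$ and $b$ lie in a copy of $W(J)$, and $a$ occurs again later in this copy, in $\overline V(J)$. This proves the first statement. For the second, let $I$ be the smallest major part containing $a$ and $c$, and let $I_x\ni a$ and $I_y\ni c$ be pieces of $I$. By \eqref{eqn:enclose}, an $\{a,c\}$-gap bounded by $a$ and $c$ lies inside an $I$-word. It runs between an $I_x$-word and an $I_y$-word, and passes through no other $I_x$-word or $I_y$-word. Hence its letters lie in $I_x\cup\dots\cup I_y\subseteq I(a,c)\subseteq I(a,b)$.

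For (W3), fix $j$ and consider the indices $i$ for which $I(a_i,a_{i+1})$ is split in round $j$. For the first such $i$, let $I$ be the major part present at the start of round $j$ that contains $a_i$ and $a_{i+1}$. By the assumption on $\pi$, all later terms of the sequence lie in $I$. The subparts of $I$ split in round $j$ have total size $2^{j+1}|I|$. Each of them equals $I(a_i,a_{i+1})$ for fewer than $K_j$ indices $i$, as the sequence is increasing. Moreover $|I|\leq 4N'/K_j^2$, where the factor $4$ is needed only for $j=1$. So the sum in (W3) is at most $\sum_j2^{j+3}N'/K_j=O(N')$.

Finally, delete all letters that are not multiples of $N'/N$, and relabel the remaining ones by $[N]$. Properties (W1) and (W2) are preserved. If $a<b$ both survive, then $|I(a,b)|$ is a power of two larger than $N'/N$, so it shrinks by exactly the factor $N'/N$. This gives (W3).
\end{proof}

Let $w=w_1\dots w_m$ be the word from Lemma~\ref{lemma:word}, and put $C=5r2^r$. Fix a positive integer $t$ and let $q=\lceil C/t\rceil$. We define rooted trees $T_m,\dots,T_0$, whose \emph{nodes} have levels. The tree $T_m$ is a root with two children, all of level $m$. Given $T_j$, form $Z_j$ by adding a new root above the old root and a new leaf below each old leaf. The new nodes have level $j-1$, and the new edges carry the letter $w_j$.
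\begin{itemize}
\item If $w_j$ is not a first occurrence, let $T_{j-1}=Z_j$.
\item If $w_j$ is the first occurrence of $a$, build $T_{j-1}$ from $q$ layers of disjoint copies of $Z_j$. The first layer is a single copy. Each leaf in a layer other than the last is joined, by an edge with no letter, to the root of its own copy in the next layer.
\end{itemize}
In the second case, the copies of $Z_j$ are called \emph{$a$-zones}. The root $h$ of an $a$-zone is a \emph{hub with letter $a$}, and we denote the zone by $Z(h)$. The \emph{interior} of a zone is the copy of $T_j$ inside it.

The tree $T=T_0$ has maximum degree $3$. Every first occurrence raises the number of leaves to the power $q$, so $T$ has $2^{q^N}$ leaves. Two distinct zones of $T$ are either disjoint, or one lies in the interior of the other and has the larger letter. An edge with letter $a$ lies in a unique $a$-zone, and the hub of this zone is the \emph{guard} of the edge. The level $m$ and the levels of hubs are \emph{special}. A node is \emph{marked} if its level is special or divisible by $t$.

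A \emph{route} is a sequence of distinct nodes in which every step is of one of the following two kinds, in either direction.
\begin{itemize}
\item A \emph{tree step} follows an edge of $T$ whose guard, if it has one, is not on the route.
\item A \emph{jump} goes between a hub $h$ and an end of an edge guarded by $h$. It is \emph{deep} if this end lies in the interior of $Z(h)$. Otherwise, this end is a leaf of $Z(h)$.
\end{itemize}

\begin{lemma}\label{lemma:routes}
Every route has $O(qN)$ marked nodes.
\end{lemma}
\begin{proof}
Fix a route. A \emph{segment} is a sequence of consecutive nodes of the route, and a \emph{stretch} is a segment with no deep jump.

\begin{claim}\label{claim:stretch}
If the levels of a stretch lie in a gap containing at most $p$ distinct letters, then the stretch has $O(q(p+1))$ marked nodes. In particular, every stretch has $O(qN)$ marked nodes.
\end{claim}
\begin{proof}
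Let $\Phi$ be the rooted forest formed by the edges of $T$ with no letter, together with the pairs consisting of a hub and a leaf of its zone, where the hub is the parent. Each step of the stretch either follows an edge of $\Phi$ and keeps the level, or is a tree step that changes the level by one. The edges of $\Phi$ lie at special levels, and its paths have at most $4q$ nodes.

We show that the level never decreases and later increases. Otherwise, the stretch moves from level $j$ to a node $x$ of level $j-1$, follows a path in $\Phi$ to a node $x'$, and returns to level $j$. A node of level $j-1$ has only one neighbour of level $j$ in $T$, so $x\neq x'$ and $j-1$ is a level of hubs. The two changes of level are tree steps, so their guards are not on the route. Hence $x$ and $x'$ are leaves of zones whose hubs are not on the route. But these hubs are the parents of $x$ and $x'$ in $\Phi$, and a path between two distinct nodes of a rooted forest contains the parent of one of them. This is a contradiction.

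So the stretch has at most $8q$ nodes at each special level and at most two at any other level. The gap has at most $Cp+1$ levels. At most $p+1$ of them are special, and at most $qp+1$ are divisible by $t$. This proves the first statement. For the second, use the $\emptyset$-gap.
\end{proof}

\begin{claim}\label{claim:type}
Let $g,h$ be hubs on the route with letters $a<b$ and $Z(h)\subset Z(g)$. Let $Q$ be a segment in the interior of $Z(h)$ containing a hub with letter $c$. Then the level of every node of $Q$ lies in an $\{a,b\}$-gap bounded on both sides by $\pi(a,b,c)$.
\end{claim}
\begin{proof}
By (W1), this holds for the given hub, so it suffices to check that every step of $Q$ preserves the property. The edges of $Z(h)$ with letters $a$ and $b$ are guarded by $g$ and $h$, so a tree step stays in the same gap. For a jump whose hub has letter $c'$, we have $c'>b$, and the gaps of both nodes contain $c'$. By (W1), both gaps are bounded on both sides by the same letter.
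\end{proof}

Call a hub $h$ on the route an \emph{entry} if the next node lies in the interior of $Z(h)$, and an \emph{exit} if the previous node does. An entry $h$ is \emph{final} if all later nodes lie in the interior of $Z(h)$. An exit $h$ is \emph{initial} if all earlier nodes do. Reversing the route interchanges these notions.

If $h$ is on the route, then it guards all edges of $T$ leaving the interior of $Z(h)$. So every step into or out of this interior is a deep jump, whose hub is either $h$ or the hub of a zone containing $Z(h)$.

\begin{claim}\label{claim:exit}
Let $h$ be an exit with letter $b$ which is not initial. Then there is a hub before $h$, and the last such hub $g$ is an entry with $Z(h)\subsetneq Z(g)$. If $a$ is the letter of $g$, then the nodes between $g$ and $h$ form a stretch whose levels lie in one $\{a,b\}$-gap bounded by $a$ and $b$.
\end{claim}
\begin{proof}
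Let $Q$ be the longest segment in the interior of $Z(h)$ that ends just before $h$. As $h$ is not initial, $Q$ is entered by a deep jump from a hub $g$ with $Z(h)\subsetneq Z(g)$. Let $a$ be its letter. The first node of $Q$ is an end of an edge with letter $a$, and the last is an end of an edge with letter $b$. So their $\{a,b\}$-gaps are bounded on some side by $a$ and by $b$, respectively. By Claim~\ref{claim:type}, $Q$ contains no hub. Hence it uses only tree steps, and stays in one $\{a,b\}$-gap.
\end{proof}

Let $h$ be an entry which is not final. By Claim~\ref{claim:exit} for the reversed route, the next hub $g$ is an exit with $Z(h)\subsetneq Z(g)$. This $g$ is initial, since otherwise Claim~\ref{claim:exit} would give $Z(g)\subsetneq Z(h)$. So every non-final entry is followed by an initial exit. Symmetrically, every non-initial exit is preceded by a final entry. Also, an initial exit cannot come after a final entry, as each would lie in the interior of the other's zone.

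It follows that the segment from the last initial exit (or the start of the route, if there is none) to the first final entry (or the end of the route) has no deep jump. By Claim~\ref{claim:stretch}, it has $O(qN)$ marked nodes. By symmetry, it remains to count the marked nodes after the first final entry.

Let $g_1,\dots,g_p$ be the final entries in order. Their zones are nested, so their letters satisfy $a_1<\dots<a_p$. Every entry after $g_1$ is final, and no exit after $g_1$ is initial. Let $Q_i$ be the segment that starts just after $g_i$ and ends at $g_{i+1}$, or at the end of the route if $i=p$. A deep jump within $Q_i$ must lead to an exit $h$. By Claim~\ref{claim:exit}, the last hub before $h$ is an entry, so it is $g_i$. Thus either $Q_i$ is a stretch, or it consists of two stretches, the second of which starts at the first hub $h$ after $g_i$. In particular, $Q_p$ has $O(qN)$ marked nodes.

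Let $i<p$. The last stretch of $Q_i$ lies in the interior of $Z(g_i)$, so it has no tree step along an edge with letter $a_i$. As it contains $g_{i+1}$, its levels lie in the $\{a_i\}$-gap containing the first occurrence of $a_{i+1}$. By (W2), this gap contains only letters of $I(a_i,a_{i+1})$. If there are two stretches, then this gap also contains the letter $c>a_i$ of $h$. By Claim~\ref{claim:exit} and (W2), the first stretch then also lies in a gap containing only letters of $I(a_i,a_{i+1})$. In both cases, Claim~\ref{claim:stretch} shows that $Q_i$ has $O(q|I(a_i,a_{i+1})|)$ marked nodes.

Finally, for $j>i+1$, apply Claim~\ref{claim:type} to $g_i$, $g_{i+1}$ and the segment of all nodes after $g_{i+1}$, which contains $g_j$. The first node of this segment is an end of an edge with letter $a_{i+1}$, so $\pi(a_i,a_{i+1},a_j)=a_{i+1}$. Summing over $i$ with the help of (W3) completes the proof.
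\end{proof}

We can now build the graphs.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\ell=\log\log n$ and $r=\lceil\sqrt{2\log\log\ell}\,\rceil$, and let $N$ be the power of two in $[\ell/r,2\ell/r)$. Take $t=1$ if $s\leq 11$, and $t=\lfloor(s-9)/3\rfloor$ otherwise, so that $t\geq s/14$. For large $n$ we have $q\geq 2^r$, and so $T$ has at least $2^{2^{rN}}\geq n$ leaves. Moreover,
\[qN=O\Big(\frac{r2^r}{s}\cdot\frac{\ell}{r}\Big)=O\Big(\frac{\psi(n)}{s}\Big).\]
It suffices to find a $K_{s,s}$-free, $\max\{2,s-1\}$-degenerate graph $G$ which has a path on at least $n$ vertices, and whose induced paths have $O(qN)$ vertices. We then pass to the subgraph induced by $n$ consecutive vertices of this path.

\medskip
\noindent\emph{Case 1: $s\leq 11$.} Here all nodes are marked. Replace each node of $T$ by a triangle, and assign distinct sides of the triangle to the edges of $T$ at this node. For each edge $e$ of $T$, connect the ends of the two sides assigned to $e$ by two disjoint paths, called \emph{strands}, each with $11$ new internal vertices. If $e$ has a guard which is not an end of $e$, then on each of its strands join the third, sixth and ninth internal vertices to the three vertices of the guard's triangle, one to each. Call the resulting graph $G$.

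The strands and the unassigned sides form a Hamilton cycle, since each edge of $T$ merges two cycles into one. The graph is $2$-degenerate: delete the internal vertices of the strands that have degree two, then the other internal vertices, and then the triangles. Each strand splits into four paths with three edges, whose inner vertices have degree two and whose ends are nonadjacent. Every cycle other than one of the triangles contains such a path. So $G$ is $C_4$-free, and hence $K_{s,s}$-free.

An induced path of $G$ meets each triangle in at most two vertices, and these are consecutive. So the triangles it visits give a sequence of distinct nodes, and we claim that this is a route. Between two consecutive triangles, the path runs inside one strand of some edge $e$. If one of the two nodes is the guard of $e$, the step is a jump. Otherwise, the two nodes are the ends of $e$, and the path contains the whole strand. It then avoids the triangle of the guard of $e$, if there is one, because each vertex of this triangle is adjacent to an internal vertex of the strand. So the step is a tree step. By Lemma~\ref{lemma:routes}, the path has $O(qN)$ vertices.

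\medskip
\noindent\emph{Case 2: $s\geq 12$.} Subdivide each edge of $T$ once, and join the new vertex to the guard of the edge, if it has one. Call this graph $G_0$. As in Case 1, the nodes on an induced path of $G_0$ form a route.

Every unmarked node has degree two in $T$, with one neighbour at the level above and one at the level below. So, after deleting the marked nodes from $G_0$, each component is a path arising from at most $t$ edges of $T$. Let $G_1$ be obtained from $G_0$ by contracting each of these components to a single vertex. Then $G_1$ is bipartite, with the marked nodes on one side and vertices of degree at most $t+2$ on the other. It also has a spanning tree of maximum degree $3$.

Consider an induced path of $G_1$ between two marked nodes. Undo the contractions along it, and take a shortest path between its ends in the resulting induced subgraph of $G_0$. This is an induced path of $G_0$ through the same marked nodes. By Lemma~\ref{lemma:routes}, the induced paths of $G_1$ therefore have $O(qN)$ vertices.

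Let $G$ be obtained from $G_1$ by replacing each vertex by a triangle and each edge by a complete bipartite graph. An induced path of $G$ on at least three vertices meets each triangle at most once, so it has $O(qN)$ vertices. Walking around the spanning tree visits every vertex of $G_1$ between one and three times, which gives a path of $G$ on at least $|V(G_1)|\geq n$ vertices. Finally, the vertices of $G$ arising from contracted vertices have degree at most $3(t+2)+2\leq s-1$, and deleting them leaves disjoint triangles. So $G$ is $(s-1)$-degenerate, and hence $K_{s,s}$-free.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALR} A. Atminas, V. V. Lozin and I. Razgon, Linear time algorithm for computing a small biclique in graphs without long induced paths, in \emph{Algorithm Theory -- SWAT 2012}, Springer, 2012, 142--152.

\bibitem{CCKM} M. Chudnovsky, J. Codsi, M. Krnc and M. Milani\v{c}, Excluding paths and bicliques, arXiv:2607.13995.

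\bibitem{CDR} B. Cou\"etoux, O. Defrain and J.-F. Raymond, A quasi-optimal upper bound for induced paths in sparse graphs, arXiv:2507.22509.

\bibitem{DR} O. Defrain and J.-F. Raymond, Sparse graphs without long induced paths, \emph{J. Combin. Theory Ser. B} 166 (2024), 30--49.

\bibitem{DER} J. Duron, L. Esperet and J.-F. Raymond, Long induced paths in sparse graphs and graphs with forbidden patterns, arXiv:2411.08685; and Long induced paths and forbidden patterns: polylogarithmic bounds, arXiv:2412.14863.

\bibitem{ER} P. Erd\H{o}s and R. Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{ELM} L. Esperet, L. Lemoine and F. Maffray, Long induced paths in graphs, arXiv:1602.06836.

\bibitem{GRS} F. Galvin, I. Rival and B. Sands, A Ramsey-type theorem for traceable graphs, \emph{J. Combin. Theory Ser. B} 33 (1982), 7--16.

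\bibitem{HR} C. Hilaire and J.-F. Raymond, Long induced paths in minor-closed graph classes and beyond, arXiv:2201.03880.

\bibitem{HMST} Z. Hunter, A. Milojevi\'c, B. Sudakov and I. Tomon, Long induced paths in $K_{s,s}$-free graphs, arXiv:2411.19173.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{NOdM} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez, \emph{Sparsity: Graphs, Structures, and Algorithms}, Algorithms and Combinatorics 28, Springer, 2012.

\bibitem{SSS} A. Scott, P. Seymour and S. Spirkl, Polynomial bounds for chromatic number. I. Excluding a biclique and an induced tree, arXiv:2104.07927.

\end{thebibliography}

\end{document}
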